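\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[left=1.1in,right=1.1in,top=1in,bottom=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\scl}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
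\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large\sc
Embeddings into $L^0$ of a Maharam submeasure\\ and their applications
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\bf Abstract.}
Every $F$-space with a finite-dimensional decomposition and a continuous
norm is shown to embed into $L^0(\nu)$ for some order continuous
(Maharam) submeasure $\nu$. In particular, one such space $L^0(\nu)$
contains all separable Banach spaces.

Three classical theorems on convergence in measure therefore fail for
order continuous submeasures: Orlicz's theorem on perfectly bounded
series, the bounded multiplier theorem, and the theorem that
$L^0$-valued vector measures are bounded. The last two failures give
negative answers to two problems of Drewnowski and Teixeira.
\end{quote}

\bigskip

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification:} Primary 46A16, 28A12;
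Secondary 28B05, 46E30, 46A40

\medskip

\noindent{\em Keywords:} bounded multiplier property, convergence in
measure, copies of $c_0$, $F$-spaces, Maharam submeasure, vector measures
}

\section{Introduction}

The purpose of this paper is to decide whether the basic theorems on
series and vector measures in $L^0$ need the underlying measure to be
additive, or only to be continuous. They turn out to need additivity.
The counterexamples all come from one embedding theorem.

\medskip

Let $\PP$ be a probability measure. Although $L^0(\PP)$ is usually not
locally convex, it has the following three properties.
\begin{enumerate}
\item A series whose finite subsums form a bounded set is convergent.
  Consequently, $L^0(\PP)$ contains no copy of $c_0$
  (\citealp{Orl51}; see also \citealp{Sch69}).
\item If all subseries of $\sum f_n$ converge, then so does
  $\sum a_nf_n$ for every bounded sequence $(a_n)$. This is the
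  {\em bounded multiplier property}, proved by \citet{MauPis73} and, for
  functions with values in a Banach space, by \citet{RylWoy75}.
\item Every countably additive $L^0(\PP)$-valued measure has bounded
  range. This is due to \citet{Tal81} and \citet{KalPecRob82}, and to
  \citet{Dre84} for functions with values in a Banach space.
\end{enumerate}
The second and third properties fail in general $F$-spaces, by the
examples of \citet{RolRyl67} and \citet{Tur75}.

The definition of $L^0$ makes no use of additivity. Every order
continuous submeasure $\nu$ gives a complete metrizable vector lattice
$L^0(\nu)$ in which almost everywhere convergent sequences converge.
Whether this produces any new spaces was the problem of \citet{Mah47},
and \citet{Tal08} proved that it does. \citet[Section 3.1]{DreTei26} ask
whether the second and the third property pass from an $F$-space $Z$ to
the space $L^0(\nu;Z)$ of $Z$-valued functions, when $\nu$ is a measure or
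an order continuous submeasure. For submeasures both questions were
open already for $Z=\R$. The first property is central to the work of
\citet{DreLab98} on copies of $c_0$ in topological vector lattices. We
know of no earlier result deciding it for order continuous submeasures.

\medskip

Our main result, Theorem \ref{thm:main}, says that every $F$-space with
a finite-dimensional decomposition and a continuous norm is isomorphic
to a subspace of some $L^0(\nu)$. It follows that all three properties
fail for scalar functions over a suitable $\nu$. It also follows that a
complete metrizable vector lattice can contain $c_0$ without containing
it as a sublattice, which Lozanovskii's theorem rules out for Banach
lattices. Finally, we show that the third property need not pass from $Z$
to $L^0(\PP;Z)$ even when $\PP$ is a measure.

The construction borrows its outline from the solution of Maharam's
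problem. Thin sets and the selection of disjoint intervals are due to
\citet{Rob93}, and the idea of measuring the holes of a thin set by
another submeasure is due to \citet{Far04}. The downward induction, the
limit along an ultrafilter, and the passage from a covering lemma to
exhaustivity are taken from \citet{Tal08}. There, each of the sets
declared to be small can be avoided by prescribing a single
coordinate. Here they are complements of slabs, and a value taken at an
early coordinate may have to be cancelled much later. To deal with this,
we let the size of the holes grow with the level, and we show that thin
sets can be avoided while linear forms are steered to prescribed
values. No result of those three papers is assumed.

Section 2 defines thin sets and proves the steering lemma. Section 3
proves exhaustivity and the embedding theorem. The three properties
above are treated in Section 4.

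\section{Thin sets}

\subsection{Submeasures and $F$-spaces}

A {\em submeasure} on an algebra of sets is a monotone, subadditive
function $\nu$ with values in $[0,\infty]$ and $\nu(\emptyset)=0$. It is
{\em exhaustive} if $\nu(E_q)\to0$ for every disjoint sequence $(E_q)$.
A {\em Maharam}, or {\em order continuous}, submeasure is a finite
submeasure on a $\sigma$-algebra such that $\nu(E_q)\to0$ whenever
$E_q\downarrow\emptyset$. For such a $\nu$, the space $L^0(\nu)$ consists
of the classes of real measurable functions, and $f_q\to0$ means that
$\nu(|f_q|>\eps)\to0$ for all $\eps>0$. It is an {\em $F$-space}, that is,
a complete metrizable topological vector space. We use two standard
facts.
\begin{itemize}
\item[(M1)] Let $\nu$ be a finite exhaustive submeasure on an algebra
  $\sB$. Then there are a Maharam submeasure $\bar\nu$ on a
  $\sigma$-algebra $\Sigma$ and a Boolean homomorphism from $\sB$ to
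  $\Sigma$ modulo null sets which carries $\nu$ to $\bar\nu$. This
  follows by metric completion and the Loomis--Sikorski theorem; see
  \citet[\S393 and \S314]{Fre12}.
\item[(M2)] If $\nu_1,\nu_2,\dots$ are Maharam submeasures, then
  $\prod_nL^0(\nu_n)=L^0(\nu)$, where $\nu=\sum_n2^{-n}\min(1,\nu_n)$ is a
  Maharam submeasure on the disjoint union of the underlying spaces. In
  particular, $\R^\N$ is of this form.
\end{itemize}

An {\em interval} is a set $(m,n]=\{m+1,\dots,n\}$ with $0\le m<n$. A
{\em finite-dimensional decomposition} of an $F$-space $Z$ is a sequence
of non-zero finite-dimensional subspaces $Z_n$ such that every $x\in Z$
has a unique expansion $x=\sum_nx(n)$, with $x(n)\in Z_n$ depending
continuously on $x$. We write $P_Ix=\sum_{n\in I}x(n)$, and $Z_{00}$
denotes the space of finitely supported vectors.

Until the end of Section 3, $Z$ has such a decomposition and a
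continuous norm $|\cdot|$. Let $\rho$ be a compatible invariant metric,
and put
\[
\norm{x}=\sup\big\{\rho(tP_Ix,0)+|P_Ix| : |t|\le1,\ I\text{ an interval}\big\}.
\]
The projections $P_I$ are equicontinuous by the Banach--Steinhaus
theorem, so $\norm{\cdot}$ defines the topology of $Z$. It need not be
homogeneous, but
\[
\norm{x+y}\le\norm x+\norm y,\qquad \norm{tx}\le\norm x\ \text{ for }|t|\le1,
\qquad \norm{P_Ix}\le\norm x ,
\]
and the sets $\{z\in Z_n:\norm z\le\ld\}$ are compact for all $\ld>0$.

For each $n$ choose a compact, convex, symmetric neighborhood $B_n$ of
$0$ in $Z_n$ on which $\norm\cdot\le2^{-n}$, and let
$B_n^\circ\subseteq Z_n^*$ be its polar. By compactness there is a finite
set $T_n\subseteq Z_n^*$, containing $0$, such that for every
$\xi\in2^nB_n^\circ$ some $\xi'\in T_n$ satisfies
\begin{equation}\label{equ:round}
|\xi(z)-\xi'(z)|\le2^{-n}\quad\text{for all $z\in Z_n$ with }\norm z\le n.
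\end{equation}
Let $T=\prod_nT_n$. Let $\sB$ be the algebra of subsets of $T$ that
depend on finitely many coordinates, and $\sB_I$ the subalgebra of sets
that depend only on the coordinates in $I\subseteq\N$. For
$\xi\in\prod_nZ_n^*$ and $x\in Z_{00}$ put
\[
\scl\xi x=\sum_n\xi_n(x(n)),\qquad D(x)=\{\omega\in T:|\scl\omega x|>1\}\in\sB .
\]

\subsection{The notion of a thin set}

The set $D(x)$ is given the {\em weight} $g(\norm x)$, where
\[
g(s)=\frac1{\log(1+1/s)},\qquad g(0)=0 .
\]
The function $g$ is continuous and increasing, and
\begin{equation}\label{equ:g}
s\le g(s),\qquad g(Ms)\le Mg(s)\ \text{ for }M\ge1,\qquad
s=\frac1{e^{1/g(s)}-1}\ \text{ for } s>0.
\end{equation}
Thus, for a positive integer $M$, the weight of $D(MP_Ix)$ is at most $M$
times that of $D(x)$. We say that $D(x)$ is {\em located after $m$} if
$x(n)=0$ for $n\le m$. Define constants by $c_1=8$ and
\[
t_k=2^kc_k,\qquad h_k=8t_k^2,\qquad N_k=8t_k^3,\qquad c_{k+1}=100h_k .
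\]

\begin{definition}\label{def:thin}
Fix $p\in\N$. The following are defined by downward induction on $k$,
starting with item 1 for $k=p$.
\begin{enumerate}
\item For $k\le p$, $m\ge0$ and $E\in\sB_{(m,\infty)}$, let $\vp^m_{k,p}(E)$
  be the infimum of the total weights of finite covers of $E$ by sets
  located after $m$, each of which is a set $D(x)$ or a thin set of some
  level $j$ with $k\le j<p$. Here $\inf\emptyset=\infty$.
\item For $k<p$, a set $X\in\sB$ is {\em $k$-thin on $I=(m,n]$} if for every
  $a\in T$ there is a set $H\in\sB_I$, called a {\em hole}, such that
  $\vp^m_{k+1,p}(H)>h_k$ and no point of $H$ that agrees with $a$ on the
  first $m$ coordinates belongs to $X$.
\item A {\em thin set of level $k$} is a set $X\in\sB$ together with $s$
  pairwise disjoint intervals, $1\le s\le N_k$, on each of which $X$ is
  $k$-thin. Its {\em weight} is $2^{-k}N_k/s$. It is {\em located after
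  $m$} if $X\in\sB_{(m,\infty)}$ and its intervals lie in $(m,\infty)$.
\end{enumerate}
\end{definition}

For $X\in\sB$, the {\em hull} $[X]_n$ is the set of points that agree with
some point of $X$ on the first $n$ coordinates. For $a\in T$, the
{\em section} of $X$ is
\[
X^{a|n}=\{\omega\in T:(a_1,\dots,a_n,\omega_{n+1},\omega_{n+2},\dots)\in X\}.
\]
Suppose that $X$ is $k$-thin on $I$. It follows directly from the
definition that $[X]_n$ is $k$-thin on $I$ if $I\subseteq(0,n]$, and that
$X^{a|n}$ is $k$-thin on $I$ if $I\subseteq(n,\infty)$. Every subset of $X$
in $\sB$ is also $k$-thin on $I$.

Fix a free ultrafilter on $\N$, to which ``almost all'' and limits in
$p$ will refer, and put
\[
\nu_k^m=\lim_p\vp^m_{k,p},\qquad \nu=\min(1,\nu^0_1).
\]
These are submeasures, and $\nu\le\nu_k^m$ on $\sB_{(m,\infty)}$. Moreover,
\begin{equation}\label{equ:upper}
\nu(D(x))\le g(\norm x),\qquad x\in Z_{00}.
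\end{equation}

\subsection{Avoiding thin sets near a given functional}

In this subsection $p$ is fixed. Let $k\le p$ and $0<\ld\le c_k$. A
{\em $(k,\ld)$-family} consists of finitely many thin sets of levels at
least $k$ and of vectors $x_1,x_2,\ldots\in Z_{00}$, only finitely many of
them non-zero. We require that the total weight of the thin sets and of
the sets $D(x_i)$ be less than $\ld$, and that $g(\norm{x_i})\le\ld/i$. The
last condition is automatic when the $\norm{x_i}$ are non-increasing. By
\eqref{equ:g} it gives
\begin{equation}\label{equ:decay}
\norm{x_i}\le\frac1{e^{i/\ld}-1}\le\ld .
\end{equation}
A thin set of level $j$ has weight at least $2^{-j}$. So the family has
fewer than $t_j$ sets of level $j$, and each of them has more than
$N_j/t_j=8t_j^2$ intervals.

Cut $\N$ into {\em $j$-cells} at both ends of all the intervals of all the
sets of level at most $j$ in the family. Let $\sQ_j$ be the collection
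of $j$-cells contained in an interval of a set of level $j$. Then
\begin{equation}\label{equ:cells}
\#\sQ_j\le2\sum_{i\le j}t_iN_i\le32t_j^4 .
\end{equation}

\begin{lemma}\label{lem:avoid}
Consider a $(k,\ld)$-family. Let $\xi\in\prod_nB_n^\circ$ satisfy $\xi_n=0$
for $n\le\ld+3$, and
\begin{equation}\label{equ:tame}
|\scl\xi{P_Qx_i}|\le t_j^{-8}\quad\text{whenever }j\ge k,\ Q\in\sQ_j,\ i\ge t_j .
\end{equation}
Then there is an $\omega\in T$, outside all thin sets of the family, such
that $|\scl{\omega-\xi}{x_i}|\le\frac38$ for all $i$.
\end{lemma}

\begin{proof}
We use Roberts' selection principle: from $u$ collections, each
consisting of at least $u$ pairwise disjoint intervals, one can pick one
interval each so that the picked intervals are pairwise disjoint.
Indeed, an interval whose right end is smallest meets at most one
member of each collection. Pick it, discard the members it meets, and
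use induction.

Put $\eps_j=c_j/h_j$. Then $1/\eps_j$ is an integer and
$\sum_jt_j\eps_j=\frac18$.

\smallskip
{\em Step 1: reserving intervals.} We treat the levels $j=k,\dots,p-1$ in
turn. Each thin set will either {\em reserve} one of its own intervals,
or be {\em assigned} to an interval reserved at a lower level. The
reserved intervals will be pairwise disjoint. At the same time we
modify $\xi$ so that it vanishes on them. The current functional is
denoted by $\zeta$; initially $\zeta=\xi$.

Let $X$ be a set of level $j$ with $s$ intervals. If an interval reserved
at a level $i<j$ contains at least $\eps_is$ of them, assign $X$ to one such
interval. Otherwise at most $s/8$ intervals of $X$ lie inside reserved
intervals. At most $2\sum_{i<j}t_i\le2t_j$ others meet a reserved interval,
and at most $j\le t_j$ meet $(0,j]$. Since $s>8t_j^2$, at least $t_j^2$
intervals of $X$ are disjoint from $(0,j]$ and from all reserved intervals.

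If there are unassigned sets of level $j$, apply the selection principle
to these remaining intervals, listing each unassigned set $t_j$ times. We
obtain disjoint sets $J_1,\dots,J_{t_j}\subseteq(j,\infty)$, each a disjoint
union of one interval from every unassigned set of level $j$. The $t_j$
vectors
\[
\big(\scl\zeta{P_{J_e}x_i}\big)_{1\le i<t_j}\in\R^{t_j-1},\qquad e=1,\dots,t_j,
\]
are linearly dependent. Normalize the coefficients $\beta_e$ of a
dependence so that $|\beta_e|\le1$ for all $e$ and $\beta_{e_0}=-1$ for some
$e_0$. Reserve the intervals that make up $J_{e_0}$, and multiply $\zeta_n$
by $1+\beta_e$ for $n\in J_e$, $e=1,\dots,t_j$.

This modification leaves $\scl\zeta{x_i}$ unchanged for $i<t_j$. Before it
we had $\zeta_n=\gamma_n\xi_n$, where $\gamma$ is constant on each $j$-cell
and $0\le\gamma_n\le2^j$. So, by \eqref{equ:cells} and \eqref{equ:tame}, for
$i\ge t_j$ it changes $\scl\zeta{x_i}$ by at most $32\cdot2^jt_j^{-4}$. As
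$t_j\ge8\cdot2^j$, the final functional satisfies
\begin{equation}\label{equ:zeta}
|\scl{\zeta-\xi}{x_i}|\le\tfrac18\quad\text{for all }i .
\end{equation}
It vanishes on all reserved intervals. Also $\zeta_n\in2^nB_n^\circ$,
because the coordinate $n$ is modified only at levels $j<n$.

\smallskip
{\em Step 2: choosing $\omega$.} For $n$ outside the reserved intervals,
let $\omega_n\in T_n$ approximate $\zeta_n$ as in \eqref{equ:round}, with
$\omega_n=0$ when $\zeta_n=0$. By \eqref{equ:decay}, these coordinates
contribute at most $\sum_{n>\ld+3}2^{-n}\le\frac18$ to
$|\scl{\omega-\zeta}{x_i}|$.

Now fill in the reserved intervals from left to right. Suppose that
$I=(m,n]$ was reserved by a set $X$ of level $j$. The first $m$ coordinates
of $\omega$ are known; let $H\in\sB_I$ be a corresponding hole of $X$.
Consider the sets $D(P_Ix_i/\eps_j)$, $i\ge1$, and the sets
$[Y^{\omega|m}]_n$ for the $Y$ assigned to $I$. We equip the latter with
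those intervals of $Y$ that lie in $I$, which makes them thin sets of
levels greater than $j$. All these sets belong to $\sB_I$ and are located
after $m$, and their total weight is at most $\ld/\eps_j\le h_j$. Hence
they do not cover $H$. Define $\omega$ on $I$ by a point of $H$ which they
miss.

Whatever the later coordinates are, $\omega$ then lies outside $X$ and
outside every $Y$ assigned to $I$, and $|\scl\omega{P_Ix_i}|\le\eps_j$. So
the reserved intervals contribute at most $\sum_jt_j\eps_j=\frac18$ to
$|\scl{\omega-\zeta}{x_i}|$. Together with \eqref{equ:zeta}, this proves
the lemma.
\end{proof}

With $\xi=0$, the lemma shows that no $(k,c_k)$-family covers $T$.

\begin{corollary}\label{cor:lower}
$\nu_k^m(T)\ge c_k$ for all $k\ge1$ and $m\ge0$.
\end{corollary}

Other functionals $\xi$ are supplied by separation in finite dimensions.
Put
\[
\tau(l,\ld)=\sum_{j\ge l}32\,t_j^{12}\sum_{i\ge t_j}\frac1{e^{i/\ld}-1}.
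\]
The inner sum decays exponentially in $t_j$, so $\tau(l,\ld)\to0$ as
$l\to\infty$, for each $\ld$. For $u\in\R^d$ we write $|u|_1=\sum|u_i|$.

\begin{lemma}[Steering]\label{lem:steer}
Consider a $(k,\ld)$-family and an interval $W=(n,n']$, with $n\ge\ld+3$,
which meets no interval of a thin set of level less than $l$ in the
family. Let $d\ge1$, $b\in\R^d$ and
\[
r\ge2^{-n}+\tau(l,\ld)+8\sum_{i>d}\norm{x_i}.
\]
Assume that, for $u\in\R^d$,
\begin{equation}\label{equ:compat}
|u|_1\le8\ \text{ and }\ \Big\|\sum_{i\le d}u_iP_Wx_i\Big\|\le r
\quad\text{imply}\quad|u\cdot b|\le1 .
\end{equation}
Put $b_i=0$ for $i>d$. Then there is an $\omega\in T$, outside all thin sets
of the family, such that $|\scl\omega{x_i}-b_i|\le\frac12$ for all $i$.
\end{lemma}

\begin{proof}
In the finite-dimensional space $P_WZ$, let $K$ be the symmetric convex
hull of the sets $B_e$, $e\in W$, and of the vectors
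\[
8P_Wx_i\quad(i>d),\qquad t_j^8P_{W\cap Q}x_i\quad(j\ge l,\ Q\in\sQ_j,\ i\ge t_j).
\]
It is a compact neighborhood of $0$. Each element of $K$ is a sum of one
element of each $B_e$ and one multiple of each listed vector, with a
coefficient in $[-1,1]$. By \eqref{equ:decay} and \eqref{equ:cells}, it
follows that $\norm z\le r$ for all $z\in K$.

Suppose that $b$ is not in the compact, convex, symmetric set
\[
\big\{(\scl\xi{P_Wx_i})_{i\le d}:\xi\in K^\circ\big\}+[-\tfrac18,\tfrac18]^d .
\]
Separating and normalizing, we find $u\in\R^d$ with
\[
u\cdot b>\max_{\xi\in K^\circ}\Big\langle\xi,\sum_{i\le d}u_iP_Wx_i\Big\rangle+\tfrac18|u|_1=1 .
\]
Then $|u|_1\le8$ and $\sum_{i\le d}u_iP_Wx_i\in K^{\circ\circ}=K$, contrary to
\eqref{equ:compat}.

So some $\xi\in K^\circ$, extended by $0$ outside $W$, satisfies
$|\scl\xi{x_i}-b_i|\le\frac18$ for $i\le d$. The same inequality holds for
$i>d$, by the definition of $K$. Condition \eqref{equ:tame} holds for
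$j\ge l$ by the definition of $K$, and for $j<l$ because the cells of
$\sQ_j$ miss $W$. Now apply Lemma \ref{lem:avoid}.
\end{proof}

\section{A space of measurable functions}

\subsection{A substitute for compactness}

The next result replaces a sequence of covers of bounded weight by a
single set, up to a small error. The vectors used in the covers need
not converge in $Z$. The proof shows that any combination of them that
stays large at late coordinates can be steered back, and so does not
help to cover a set which depends on early coordinates.

\begin{proposition}\label{pro:cover}
Let $0<3\ld\le c_k$, and let $E_1\subseteq E_2\subseteq\cdots$ be sets in
$\sB_{(m,\infty)}$ with $\nu_k^m(E_q)<\ld$ for all $q$. For every $\eta>0$
there is a set $C\in\sB_{(m,\infty)}$ such that
\[
\nu_k^m(C)\le35\ld\quad\text{and}\quad\nu_k^m(E_q\setminus C)\le6\eta\ \text{ for all }q .
\]
\end{proposition}

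\begin{proof}
{\em Step 1: limits.} For each $q$ and almost all $p$, choose a cover
$\sC^\alpha$ of $E_q$ of total weight less than $\ld$, as in the definition
of $\vp^m_{k,p}$; here $\alpha=(q,p)$. Say that a property holds {\em for
almost all $\alpha$} if, for almost all $q$, it holds for almost all $p$.
This defines an ultrafilter, along which all limits in $\alpha$ are
taken. Note that $\lim_\alpha\vp^m_{k,p}=\nu^m_k$, and that each fixed $E_q$
is covered by $\sC^\alpha$ for almost all $\alpha$.

List the vectors of $\sC^\alpha$ as $x_1^\alpha,x_2^\alpha,\dots$, with
$\norm{x_i^\alpha}$ non-increasing, and pad the list with zeros. Then
$\sC^\alpha$ is a $(k,\ld)$-family. Put
\[
w_i=\lim_\alpha g(\norm{x_i^\alpha}),\qquad x_i(n)=\lim_\alpha x_i^\alpha(n)\in Z_n .
\]
The second limit exists by \eqref{equ:decay} and compactness. We regard
$x_i$ as an element of $\prod_nZ_n$; it satisfies $g(\norm{P_Ix_i})\le w_i$
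for every interval $I$. The $w_i$ are non-increasing and $\sum_iw_i\le\ld$,
so $iw_i\to0$.

\smallskip
{\em Step 2: parameters.} We claim that there are $d\ge1$ and $\sigma>0$
with
\begin{equation}\label{equ:d}
\sum_{i>d}w_i\le\eta,\qquad d\,g(80d\sigma)\le\eta,\qquad
\sum_{i>d}\norm{x_i^\alpha}\le\sigma\ \text{ for almost all }\alpha .
\end{equation}
Let $\theta=\eta/3$. For large $d$ we have $w_d<\theta/d\le1$. Then, for
almost all $\alpha$ and all $i>d$,
\[
\frac1{g(\norm{x_i^\alpha})}\ge\max\Big(\frac d\theta,\frac i\ld\Big),
\qquad\text{whence}\qquad
\norm{x_i^\alpha}\le2e^{-d/(2\theta)}e^{-i/(2\ld)} .
\]
So the third condition holds with $\sigma=4\ld e^{-d/(2\theta)}$. With this
choice $d\,g(80d\sigma)\to2\theta<\eta$ as $d\to\infty$, and the claim
follows.

Put $r=10\sigma$, and choose $l$ with $\tau(l,3\ld)\le\sigma$. For $u\in\R^d$
write $y(u)=\sum_{i\le d}u_ix_i$ and $y^\alpha(u)=\sum_{i\le d}u_ix_i^\alpha$.
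The compact sets
\[
\Gamma_n=\big\{u\in\R^d:|u|_1\le8,\ \norm{P_{(n,n']}y(u)}\le r\text{ for all }n'>n\big\}
\]
increase with $n$. Let $\Gamma$ be their union. Choose a basis
$u^1,\dots,u^{d'}\in\Gamma$ of the span of $\Gamma$, possibly empty, whose
determinant has at least half of the supremum of the possible absolute
values. By Cramer's rule, every $u\in\Gamma$ is a combination of the
$u^e$ with coefficients in $[-2,2]$.

Call a thin set {\em early at $n$} if at least a third of its intervals
lie in $(0,n]$. If a thin set of $\sC^\alpha$ is not early at $n$, then at
least a third of its intervals lie in $(n,\infty)$. Indeed, it has more
than three intervals, and at most one of them contains both $n$ and $n+1$.
Let $v(n)$ be the limit of the total weight of the thin sets of
$\sC^\alpha$ that are early at $n$. The function $v$ is non-decreasing and
bounded by $\ld$.

Let $\Lambda^\alpha$ be the set of first elements of the intervals of the
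thin sets of $\sC^\alpha$ of level less than $l$. It has at most
$\sum_{j<l}t_jN_j$ elements. Hence the set $\Lambda$ of integers which
belong to $\Lambda^\alpha$ for almost all $\alpha$ is finite.

Now fix an integer $n_0>\max(m,3\ld+3)$ so large that
\[
2^{-n_0}\le\sigma,\qquad u^1,\dots,u^{d'}\in\Gamma_{n_0},\qquad
\sup_nv(n)\le v(n_0)+\eta,\qquad\Lambda\subseteq(0,n_0].
\]

\smallskip
{\em Step 3: the sets.} Let $C^\alpha$ be the union of the sets
$D(32P_{(0,n_0]}x_i)$, $i\le d$, and of the hulls $[X]_{n_0}$ of the thin
sets of $\sC^\alpha$ that are early at $n_0$. Each such hull is a thin set
of at most three times the weight of $X$, so
$\vp^m_{k,p}(C^\alpha)\le35\ld$. As $C^\alpha$ belongs to the finite algebra
$\sB_{(m,n_0]}$, it equals a fixed set $C$ for almost all $\alpha$. Thus
$\nu^m_k(C)\le35\ld$.

For $n>n_0$, let $G_n^\alpha\in\sB_{(m,n]}$ be the union of
\begin{itemize}
\item[(a)] the hulls $[X]_n$ of the thin sets of $\sC^\alpha$ that are early
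  at $n$ but not at $n_0$,
\item[(b)] the sets $D(2P_{(0,n]}x_i^\alpha)$, $i>d$, and
\item[(c)] the sets $D\big(8d\,P_{(n_0,n]}y(u^e)\big)$, $e\le d'$.
\end{itemize}
Again $G_n^\alpha$ equals a fixed set $G_n$ for almost all $\alpha$. The
limit of the total weight in (a) is at most $3\eta$. By
\eqref{equ:decay} and the finiteness of $T_1,\dots,T_n$, the sets in (b)
are empty for all $i$ beyond a bound that does not depend on $\alpha$.
After these are discarded, the limit of the total weight in (b) is at
most $2\sum_{i>d}w_i\le2\eta$. Since $u^e\in\Gamma_{n_0}$, the total weight
in (c) is at most $d\,g(8dr)\le\eta$. Therefore $\nu_k^m(G_n)\le6\eta$.

\smallskip
{\em Step 4: the inclusion.} Fix $q$, and take $n>n_0$ with
$E_q\in\sB_{(0,n]}$. It remains to show that $E_q\subseteq C\cup G_n$.
Suppose that $a\in E_q\setminus(C\cup G_n)$. The definitions of $C$ and of
the sets in (c) give
\[
|\scl a{P_{(0,n]}y(u)}|\le\frac8{32}+\frac{2d}{8d}=\frac12,\qquad u\in\Gamma_n .
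\]
Now $\Gamma_n$ is the decreasing intersection, over $n'>n$, of the compact
sets
\[
\big\{u:|u|_1\le8,\ \norm{P_{(n,n']}y(u)}\le r\big\}.
\]
So we can fix $W=(n,n']$ such that $|\scl a{P_{(0,n]}y(u)}|<1$ on the
corresponding set. It follows that, for almost all $\alpha$,
\begin{equation}\label{equ:alpha}
|u|_1\le8\ \text{ and }\ \norm{P_Wy^\alpha(u)}\le r\quad\text{imply}\quad
|\scl a{P_{(0,n]}y^\alpha(u)}|\le1 .
\end{equation}
Otherwise the limit of a family of counterexamples $u$ would contradict
the choice of $W$.

Fix one $\alpha$ for which \eqref{equ:d} and \eqref{equ:alpha} hold,
$C^\alpha=C$, $G^\alpha_n=G_n$, $\Lambda^\alpha\cap W=\emptyset$, and $\sC^\alpha$
covers $E_q$. Form a new family from the vectors
$x_i'=x_i^\alpha-P_{(0,n]}x_i^\alpha$ and the sections $X^{a|n}$ of those thin
sets of $\sC^\alpha$ that are not early at $n$. Each section keeps the
intervals of $X$ that lie in $(n,\infty)$. This is a $(k,3\ld)$-family.
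Because $\Lambda^\alpha\cap W=\emptyset$, no interval of one of its sets of
level less than $l$ meets $W$. By \eqref{equ:alpha}, Lemma
\ref{lem:steer} applies to it with $r=10\sigma$ and
$b_i=-\scl a{P_{(0,n]}x_i^\alpha}$, $i\le d$.

Let $\omega$ be the resulting point, and put
$\omega'=(a_1,\dots,a_n,\omega_{n+1},\omega_{n+2},\dots)$. Then
$|\scl{\omega'}{x_i^\alpha}|\le\frac12$ for $i\le d$. For $i>d$ we have
$|\scl{\omega'}{x_i^\alpha}|\le1$, since $a$ is outside the sets in (b). The
point $\omega'$ avoids the thin sets that are early at $n$, because $a$
avoids their hulls. It avoids the other thin sets, because $\omega$
avoids their sections. So $\omega'$ is not covered by $\sC^\alpha$. But
$\omega'\in E_q$, a contradiction.
\end{proof}

\subsection{Exhaustivity}

\begin{proposition}\label{pro:exh}
The submeasure $\nu$ is exhaustive.
\end{proposition}

\begin{proof}
Let $(E_q)$ be a disjoint sequence in $\sB$, and fix $k$ and $\eta>0$. We
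claim that for every $m\ge0$ there are $n>m$ and $X\in\sB$ such that $X$ is
$k$-thin on $(m,n]$ for almost all $p$, and
\begin{equation}\label{equ:almost}
\limsup_q\nu(E_q\setminus X)\le\eta .
\end{equation}

Let $A=T_1\times\dots\times T_m$ (a single point if $m=0$), and let $a\in A$.
The sections $E_q^{a|m}$ are disjoint members of $\sB_{(m,\infty)}$. Put
$F_q=\bigcup_{i\le q}E_i^{a|m}$. If $\nu^m_{k+1}(F_q)>h_k$ for some $q$, let
$H_a$ be this set $F_q$. Otherwise, Proposition \ref{pro:cover} at level
$k+1$, with $\ld=2h_k$, gives a set $C\in\sB_{(m,\infty)}$ such that
\[
\nu^m_{k+1}(C)\le70h_k\quad\text{and}\quad
\nu^m_{k+1}(F_q\setminus C)\le\eta/\#A\ \text{ for all }q.
\]
In this case let $H_a=T\setminus C$. By Corollary \ref{cor:lower},
$\nu^m_{k+1}(H_a)\ge c_{k+1}-70h_k>h_k$. So in both cases
\[
\nu^m_{k+1}(H_a)>h_k,\qquad\limsup_q\nu\big(E_q^{a|m}\cap H_a\big)\le\eta/\#A .
\]
Choose $n>m$ such that all the $H_a$ belong to $\sB_{(m,n]}$, and put
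\[
X=\{\omega\in T:\omega\notin H_{(\omega_1,\dots,\omega_m)}\}.
\]
For almost all $p$ we have $\vp^m_{k+1,p}(H_a)>h_k$ for every $a\in A$, and
then $X$ is $k$-thin on $(m,n]$. Since
$E_q\setminus X\subseteq\bigcup_a(E_q^{a|m}\cap H_a)$, the claim follows.

Use the claim $N_k$ times, starting each interval where the previous one
ends. For almost all $p$, the intersection of the $N_k$ resulting sets is
a thin set of level $k$ and weight $2^{-k}$. By \eqref{equ:almost},
$\limsup_q\nu(E_q)\le2^{-k}+N_k\eta$. Let $\eta\to0$, and then $k\to\infty$.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{thm:main}
Every $F$-space with a finite-dimensional decomposition and a continuous
norm is isomorphic to a closed subspace of $L^0(\nu)$, for some Maharam
submeasure $\nu$.
\end{theorem}

\begin{proof}
Let $Z$ be the space, and $\nu$ the submeasure on $\sB$ constructed above.
By Proposition \ref{pro:exh} and (M1), we may regard $\sB$-simple
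functions as elements of $L^0(\bar\nu)$, for a Maharam submeasure
$\bar\nu$. For $x\in Z_{00}$, let $Sx$ be the simple function
$\omega\mapsto\scl\omega x$. By \eqref{equ:upper},
$\nu(|Sx|>\eps)\le g(\norm{x/\eps})$, so the linear map $S$ is continuous.
We show that
\[
x\mapsto\big(Sx,(x(n))_{n\in\N}\big)\in L^0(\bar\nu)\times\prod_nZ_n
\]
is an isomorphic embedding of $Z_{00}$. This suffices, since the map then
extends to $Z$ by completeness, and its target has the required form by
(M2).

If it is not an embedding, there are $\eps>0$ and $z_q\in Z_{00}$ such that
$Sz_q\to0$ and $z_q(n)\to0$ for every $n$, while $\norm{z_q}\ge\eps$. After
decreasing $\eps$ and multiplying the $z_q$ by scalars in $(0,1]$, we may
assume that $\norm{z_q}=\eps$ and $g(\eps)<1$. Choose $n\ge5$, $l\ge1$ and
$\delta>0$ with
\[
2^{-n}\le\eps/20,\qquad\tau(l,2)\le\eps/20,\qquad 8\delta\le\eps/20,\qquad\delta\le2^{-l}.
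\]
For large $q$, the vector $x_1=z_q$ satisfies $\norm{P_{(0,n]}x_1}\le\eps/2$
and $\nu(D(x_1))<\delta$. So $\norm{P_Wx_1}\ge\eps/2$ for some $W=(n,n']$,
and, for some $p$, the set $D(x_1)$ has a cover of total weight less than
$\delta$. This cover contains no thin set of level less than $l$. List its
vectors as $x_2,x_3,\dots$, with $\norm{x_i}$ non-increasing; then
$\sum_{i>1}\norm{x_i}<\delta$ by \eqref{equ:g}. Together with $x_1$, the
cover forms a $(1,2)$-family.

Take $d=1$, $r=3\eps/20$ and $b=2$. If $|u|\ge\frac12$, then
$\norm{uP_Wx_1}\ge\eps/4>r$, so \eqref{equ:compat} holds. Lemma
\ref{lem:steer} gives a point $\omega$ that lies in no set of the cover
and satisfies $\scl\omega{x_1}\ge\frac32$. Then $\omega\in D(x_1)$, a
contradiction.
\end{proof}

\section{Applications}

We now return to the three properties listed in the introduction. Two
of the examples use the following spaces. An {\em $F$-norm} is a
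subadditive function $|\cdot|$ that vanishes only at $0$ and satisfies
$|tz|\le|z|$ for $|t|\le1$ and $|tz|\to0$ as $t\to0$. The {\em $c_0$-sum} of
finite-dimensional $F$-normed spaces $(Z_n,|\cdot|_n)$ consists of the
sequences $x$ with $|x(n)|_n\to0$, and carries the $F$-norm
$\sup_n|x(n)|_n$. It is an $F$-space, and $(Z_n)$ is a finite-dimensional
decomposition of it.

\subsection{Copies of $c_0$}

\begin{theorem}\label{thm:univ}
There is a Maharam submeasure $\nu$ such that every separable locally
convex $F$-space is isomorphic to a subspace of $L^0(\nu)$. In
particular, $L^0(\nu)$ contains a divergent series whose finite subsums
form a bounded set.
\end{theorem}

\begin{proof}
The space $C[0,1]$ has a Schauder basis, so Theorem \ref{thm:main}
applies to it. By (M2), $C[0,1]^\N$ also embeds into $L^0$ of a Maharam
submeasure. A separable locally convex $F$-space embeds into a countable
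product of separable Banach spaces, and hence into $C[0,1]^\N$ by the
Banach--Mazur theorem. For the last assertion, take the image of the
unit vector basis of $c_0$.
\end{proof}

\begin{remark}
Every sequence of disjointly supported functions tends to $0$ in
$L^0(\nu)$, by exhaustivity. So the lattice in Theorem \ref{thm:univ}
contains $c_0$ as a subspace, but not as a sublattice.
\end{remark}

\subsection{Bounded multipliers}

By Theorem \ref{thm:main}, it is enough to realize the phenomenon found
by \citet{RolRyl67} in a suitable $c_0$-sum.

\begin{theorem}\label{thm:bmp}
There are a Maharam submeasure $\nu$, a series $\sum f_i$ in $L^0(\nu)$ all
of whose subseries converge, and numbers $a_i\in[0,1]$ such that
$\sum a_if_i$ diverges.
\end{theorem}

\begin{proof}
Fix $n$, and let $Z_n=\R^{n+1}$. Let $V_0=\{0\}$, and for $j\ge1$ let $V_j$ be
the union of all subspaces spanned by at most $j$ vectors of
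$\{0,1\}^{n+1}$. Since $V_n$ is a finite union of proper subspaces, there
is a point $a^n\in[0,1]^{n+1}$ at a distance $\delta_n>0$ from it, in the
maximum norm. Put
\[
|z|_n=\frac{\norm z_\infty}n+\min_{j\ge0}\Big(\frac jn+\frac{\dist(z,V_j)}{\delta_n}\Big).
\]
This is an $F$-norm, because the $V_j$ are invariant under scalar
multiplication and $V_i+V_j\subseteq V_{i+j}$. We have $|z|_n\le2/n$ for all
$z\in\{0,1\}^{n+1}$, whereas $|a^n|_n\ge1$.

In the $c_0$-sum of the $Z_n$, list the unit vectors block by block. The
first estimate shows that all subseries of the resulting series
converge. The second shows that the series diverges when its terms are
multiplied by the coordinates of the $a^n$. Finally,
$\sup_n\norm{x(n)}_\infty/n$ is a continuous norm on the $c_0$-sum, so
Theorem \ref{thm:main} applies.
\end{proof}

\subsection{An unbounded vector measure}

Vector measures are understood to be countably additive and defined on
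$\sigma$-algebras. Let $Z$ be the $c_0$-sum of the spaces $Z_n=\R^{n^2}$ with
the $F$-norms
\[
|z|_n=\frac1{n^2}\Big(\norm z_\infty+\sum_{i\le n^2}\min(1,|z_i|)\Big),
\]
and write $\norm x=\sup_n|x(n)|_n$. For a probability measure $\PP$, the
space $L^0(\PP;Z)$ consists of the $Z$-valued random variables, with
convergence in probability.

\begin{proposition}\label{pro:bochner}
Every $Z$-valued vector measure has bounded range. On the other hand,
for a suitable probability measure $\PP$, some $L^0(\PP;Z)$-valued vector
measure has unbounded range.
\end{proposition}

\begin{proof}
Let $\bm$ be a $Z$-valued measure, with components $\bm_n$. Choose a
probability measure $\mu$ with respect to which all the $\bm_n$ are
absolutely continuous. The submeasure
$A\mapsto\sup_{B\subseteq A}\min(1,\norm{\bm(B)})$ is order continuous, by
countable additivity, and vanishes on $\mu$-null sets. By the
Borel--Cantelli lemma, for each $\eps>0$ there is therefore a
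$\delta\in(0,1)$ such that $\mu(B)\le\delta$ implies $\norm{\bm(B)}\le\eps$.

Let $A$ lie in the non-atomic part of $\mu$. For each $n$, Lyapunov's
convexity theorem gives $B\subseteq A$ with $\mu(B)=\delta\mu(A)$ and
$\bm_n(B)=\delta\bm_n(A)$. Hence $\norm{\delta\bm(A)}\le\eps$. The atomic part
consists of finitely many atoms and a set of measure at most $\delta$. It
follows that $\sup_A\norm{t\bm(A)}\le3\eps$ for all small $t>0$, where $A$
now runs over all measurable sets. So the range of $\bm$ is bounded.

\smallskip
For the second assertion, let $\mu$ be the fair coin measure on
$\{0,1\}^\N$, and let $\theta_n$ change the $n$-th digit. Let $U_{n,i}$, for
$n\ge1$ and $i\le n^2$, be independent with law $\mu$ under $\PP$. For a
Borel set $A$, define a random sequence $\bm(A)$ by
\[
\bm(A)(n)=n\,\big({\mathbf 1}_A(U_{n,i})-{\mathbf 1}_A(\theta_nU_{n,i})\big)_{i\le n^2}.
\]
Let $\pi_n$ be the proportion of non-zero entries of this vector. Either
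$\pi_n=0$ or $\pi_n\ge n^{-2}$, so $|\bm(A)(n)|_n\le2\sqrt{\pi_n}$. The mean
$p_n=\mu(A\triangle\theta_nA)$ of $\pi_n$ is at most $2\mu(A)$. It tends to $0$,
because $A$ can be approximated by sets that depend on finitely many
digits. By independence,
\[
\EE\sum_n(\pi_n-p_n)^2\le\sum_n\frac{p_n}{n^2}\le4\mu(A).
\]
Thus $\pi_n\to0$ almost surely, and $\bm(A)\in L^0(\PP;Z)$. The same
estimates show that $\sup_n\pi_n\to0$ in probability as $\mu(A)\to0$. Since
$\bm$ is finitely additive, it is countably additive.

Let $A_n$ be the set of sequences whose $n$-th digit is $1$. All entries of
$\bm(A_n)(n)$ equal $\pm n$, so $\norm{\bm(A_n)/n}\ge1$ almost surely. Hence
$\bm(A_n)/n$ does not tend to $0$, and the range of $\bm$ is unbounded.
\end{proof}

\begin{theorem}\label{thm:unbounded}
There are a Maharam submeasure $\nu'$ and an $L^0(\nu')$-valued vector
measure with unbounded range.
\end{theorem}

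\begin{proof}
The space $Z$ has the continuous norm $\sup_n\norm{x(n)}_\infty/n^2$. So
Theorem \ref{thm:main} gives an isomorphic embedding $J:Z\to L^0(\nu)$.
Let $\PP$ be as in Proposition \ref{pro:bochner}. On the product of the
measurable spaces underlying $\PP$ and $\nu$, put
\[
\nu'(E)=\int\nu(E_t)\,\PP(dt),\qquad E_t=\{\omega:(t,\omega)\in E\}.
\]
The integrand is measurable by the monotone class theorem, since $\nu$
is continuous along monotone sequences. By dominated convergence, $\nu'$
is a Maharam submeasure.

To a simple $Z$-valued random variable $f$ associate the function
$\tilde f(t,\omega)=J(f(t))(\omega)$. Then
\[
\nu'(|\tilde f|>\eps)=\int\nu\big(|J(f(t))|>\eps\big)\,\PP(dt),\qquad\eps>0.
\]
As $J$ is an isomorphic embedding, $\tilde f_q\to0$ in $L^0(\nu')$ if and
only if $f_q\to0$ in probability. Simple random variables are dense, so
$f\mapsto\tilde f$ extends to an isomorphic embedding of $L^0(\PP;Z)$ into
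$L^0(\nu')$. Compose it with the measure of Proposition
\ref{pro:bochner}.
\end{proof}

By (M2), a single Maharam submeasure serves in Theorems \ref{thm:univ},
\ref{thm:bmp} and \ref{thm:unbounded}. Proposition \ref{pro:bochner} and
Theorem \ref{thm:unbounded} answer the boundedness problem of
\citet{DreTei26} both for measures and for submeasures, and Theorem
\ref{thm:bmp} answers their multiplier problem for submeasures. We do
not decide the remaining variant of the latter, namely whether the
bounded multiplier property passes from an $F$-space $Z$ to $L^0(\PP;Z)$
when $\PP$ is a measure. Nor do we know whether Theorem \ref{thm:main}
holds for all separable $F$-spaces.

\end{document}
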